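# A short proof of Howard's oscillation theorem for non-Hamiltonian systems on the line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Howard proved a lower bound for the number of real eigenvalues of a non-Hamiltonian system $y'=A(x,\lambda)y$ on $\mathbb R$, in terms of hyperplane Maslov indices and a boundary invariant $\mathfrak m$. We give a short, self-contained proof. All the indices are read off from the argument of one complex-valued function, and the theorem follows by applying one elementary deformation lemma twice. The proof does not need analyticity in $\lambda$, and it shows that $\mathfrak m$ is always even.

## 1. Introduction

### Previous results

Pego and Weinstein [7] studied systems

$$y'=A(x,\lambda)y,\qquad x\in\mathbb R,\quad y\in\mathbb R^n, \tag{1}$$

whose limiting matrices have a simple dominant eigenvalue. They detected real eigenvalues through sign changes of the Evans function. Baird, Cornwell, Cox, Jones and Marangell [2] introduced the hyperplane index, a winding number in $\mathbb RP^1$, and used it to prove oscillation theorems for non-Hamiltonian systems on bounded intervals.

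Howard [4, Theorem 1.1] extended this approach to the systems of [7]. He proved that

$$\mathcal N\ \ge\ |S-\mathfrak m|.$$

Here $\mathcal N$ counts the distinct eigenvalues in $[\lambda_1,\lambda_2]$, and $S$ is a signed sum of three asymptotic hyperplane indices. The number $\mathfrak m$ is the index around the box $[-c,c]\times[\lambda_1,\lambda_2]$. Part of the assertion is that this index is constant for large $c$.

To my knowledge, Howard's is the only previous proof. Numbering and comparisons below refer to the arXiv version of [4]. That proof has three parts.

1. It develops a calculus of $(n-1)$-forms, imports asymptotic solutions from [7], and imports properties of the index on $Gr_n(\mathbb R^{2n})$ from [2].
2. It compares three sides of the box with their limits (Lemmas 4.1 and 4.2). This takes four cases, with further subcases when an endpoint is an eigenvalue, and an additional homotopy near $x=-\infty$.
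3. It shows that the index of the fourth side is independent of $c$ by placing a small box around each eigenvalue. This step assumes that the eigenvalues are isolated.

### What is new

We prove the full theorem, including the constancy of $\mathfrak m$ and the case of eigenvalues at $\lambda_1$ or $\lambda_2$. The main point is to treat the size $c$ of the box as a deformation parameter, **with $c=\infty$ included**. Each of the two corners at $x=c$ is then a crossing either for every $c$ or for no $c$. Parts 2 and 3 become two applications of the same lemma, with no endpoint corrections and no analysis near individual eigenvalues.

Part 1 is replaced by Lemmas 1 and 2, both proved here. No result of [2], [4] or [7] is assumed. The tools are Grönwall's inequality, dominated convergence, the intermediate value theorem, and the existence of a continuous argument on a rectangle.

The same proof gives three small improvements.

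- Continuity in $\lambda$ replaces analyticity.
- The constancy of $\mathfrak m$ is proved whether or not the eigenvalues are isolated.
- The integer $\mathfrak m$ is always even. In [4, Proposition 2.1] this is proved assuming that the two defining forms have only finitely many common zeros in the box.

### Credit for the ingredients

Counting crossings with a lifted angle goes back to Prüfer [6]. Floor formulas for Maslov-type indices are standard; see [3]. Lemma 2(b) is the scalar case of the stratum homotopy invariance of Robbin and Salamon [8], which Hu and Portaluri [5] use for Hamiltonian systems on the line. Compactifying $x$ is familiar from [1]. Lemma 1 is classical; compare [7, Proposition 1.2]. The division of the box into three sides and a fourth, and the uniform convergence (4), also occur in [4].

Sections 2–4 contain the proof. Section 5 checks that our formulation contains Howard's.

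## 2. The two distinguished solutions

Let $J=[\lambda_1,\lambda_2]$. Let $A:\mathbb R\times J\to\mathbb R^{n\times n}$ and $A_\pm:J\to\mathbb R^{n\times n}$ be continuous. We assume the following throughout.

**(H1)** The integrals $\int_0^\infty\|A(\pm x,\lambda)-A_\pm(\lambda)\|\,dx$ converge uniformly on $J$.

**(H2)** The matrix $A_\pm(\lambda)$ has an algebraically simple real eigenvalue $\mu_\pm(\lambda)$, and its other eigenvalues have smaller real part. There are corresponding real right and left eigenvectors $v^\pm(\lambda)$ and $w^\pm(\lambda)$ with $w^\pm v^\pm=1$. The functions $\mu_\pm,v^\pm,w^\pm$ are continuous.

We often suppress $\lambda$. If $y$ solves (1) and the row vector $z$ solves the adjoint equation $z'=-zA$, then $zy$ is independent of $x$.

**Lemma 1.** *There are unique solutions $\eta$ of (1) and $z$ of the adjoint equation such that*

$$\lim_{x\to-\infty}e^{-\mu_-x}\eta(x)=v^-,\qquad \lim_{x\to+\infty}e^{\mu_+x}z(x)=w^+. \tag{2}$$

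*They are nowhere zero and continuous in $(x,\lambda)$, and both limits are uniform in $\lambda$. Every solution $y$ of (1) satisfies*

$$\lim_{x\to+\infty}e^{-\mu_+x}y(x)=(zy)\,v^+. \tag{3}$$

*Proof.* Write $\mu,v,w$ for $\mu_+,v^+,w^+$. Put $B=A_+-\mu I$, $R=A-A_+$ and $P=vw$. Since $P^2=P$ and $BP=PB=0$,

$$e^{tB}=e^{t(B-P)}+(1-e^{-t})P.$$

The spectrum of $B-P$ lies in the open left half-plane. So each $\lambda$ has a neighbourhood on which $\|e^{\tau(B-P)}\|\le\frac12$ for some fixed $\tau>0$. Hence $e^{tB}\to P$ as $t\to\infty$, and by compactness $\|e^{tB}\|\le K$ for all $t\ge0$ and $\lambda\in J$.

Let $\Phi(x,s)$ be the solution matrix of $y'=(B+R)y$ with $\Phi(s,s)=I$. For $0\le s\le x$,

$$\Phi(x,s)=e^{(x-s)B}+\int_s^x e^{(x-t)B}R(t)\Phi(t,s)\,dt.$$

Grönwall's inequality gives $\|\Phi(x,s)\|\le K\exp\big(K\int_0^\infty\|R\|\big)$, which is bounded on $J$ by (H1). By dominated convergence,

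$$\lim_{x\to\infty}\Phi(x,s)=v\,r(s),\qquad r(s):=w+\int_s^\infty wR(t)\Phi(t,s)\,dt.$$

By (H1), $r(s)$ is continuous in $\lambda$ and tends to $w$ uniformly as $s\to\infty$.

Put $z(s)=e^{-\mu s}r(s)$ for $s\ge0$. For every solution $y$ of (1),

$$e^{-\mu x}y(x)=\Phi(x,s)\,e^{-\mu s}y(s)\ \longrightarrow\ \big(z(s)y(s)\big)\,v\qquad(x\to\infty).$$

The left side does not involve $s$. Thus $z(s)y(s)$ is constant, and (3) holds. It follows that $z(s)=z(0)Y(s)^{-1}$, where $Y$ is the fundamental matrix of (1) with $Y(0)=I$. This formula extends $z$ to a jointly continuous adjoint solution on $\mathbb R$. It is nowhere zero because $r(s)\to w\ne0$.

If $\tilde z$ is another adjoint solution with the same limit, then (3) gives $\tilde zy=\lim(e^{\mu x}\tilde z)(e^{-\mu x}y)=zy$ for all $y$. So $\tilde z=z$.

Finally, $y$ solves (1) if and only if $y(-x)^T$ solves the adjoint equation for the matrix $A(-x)^T$. Applying the above to that matrix gives the assertions about $\eta$. ∎

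As in [4] and [7], call $\lambda$ an *eigenvalue* if $\eta(x,\lambda)=o(e^{\mu_+x})$ as $x\to+\infty$. By (3), the eigenvalues are the zeros of the Evans function

$$D(\lambda)=z(x,\lambda)\,\eta(x,\lambda).$$

Let $\mathcal N\in\{0,1,\dots,\infty\}$ be the number of distinct eigenvalues in $J$.

## 3. The index

Let $f:[a,b]\to\mathbb C\setminus\{0\}$ be continuous, where $a$ and $b$ may be infinite. Write $f=|f|e^{i\pi\theta}$ with $\theta$ real and continuous, and set

$$\operatorname{ind}f=\lfloor\theta(b)\rfloor-\lfloor\theta(a)\rfloor.$$

This does not depend on the choice of $\theta$. It is additive under concatenation, changes sign under reversal, and is unaffected by pauses in the parametrization. It is even if $f$ is closed, because then $\theta(b)-\theta(a)\in2\mathbb Z$. Note that $f(t)$ is real exactly when $\theta(t)$ is an integer.

**Lemma 2.**

*(a) The path $f$ is real at no fewer than $|\operatorname{ind}f|$ points.*

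*(b) Let $f_c:[a,b]\to\mathbb C\setminus\{0\}$ be a jointly continuous family, with $c$ ranging over an interval. Suppose each of the endpoints $f_c(a)$, $f_c(b)$ is real either for every $c$ or for no $c$. Then $\operatorname{ind}f_c$ is independent of $c$.*

*Proof.* (a) Let $\alpha\le\beta$ be the two end values of $\theta$. The interval $(\alpha,\beta]$ contains exactly $|\operatorname{ind}f|$ integers, and $\theta$ takes each of these values.

(b) Choose $\theta_c(t)$ jointly continuous. Each of the continuous functions $c\mapsto\theta_c(a)$ and $c\mapsto\theta_c(b)$ is always an integer or never an integer, so its floor is constant. ∎

## 4. The theorem

Fix any real $n\times n$ matrix $Q$, and define the complex scalar

$$F_c(x,\lambda)=\frac{z(c,\lambda)}{|z(c,\lambda)|}\,(Q+iI)\,\frac{\eta(x,\lambda)}{|\eta(x,\lambda)|}.$$

By (2), the first unit vector tends to $w^+/|w^+|$ as $c\to\infty$, and the second tends to $v^-/|v^-|$ as $x\to-\infty$. Both limits are uniform in $\lambda$. So $F$ extends continuously to $c=\infty$ and to $x=-\infty$, and

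$$F_c\to F_\infty\quad\text{uniformly on }[-\infty,\infty)\times J. \tag{4}$$

Howard's assumption (E) reads as follows.

- **(E1)** The limit $F_\infty(+\infty,\lambda_j):=\lim_{x\to+\infty}F_\infty(x,\lambda_j)$ exists for $j=1,2$.
- **(E2)** $F_\infty(x,\lambda_j)\neq0$ for $-\infty<x\le+\infty$ and $j=1,2$.
- **(E3)** $F_\infty(-\infty,\lambda)\ne0$ for $\lambda\in J$.
- **(E4)** There is $c_0$ such that $F_c(c,\lambda)\ne0$ for $c_0\le c<\infty$ and $\lambda\in J$.

With $x$ running over $[-\infty,+\infty]$ and $\lambda$ over $J$, put

$$S=\operatorname{ind}F_\infty(\cdot,\lambda_2)-\operatorname{ind}F_\infty(\cdot,\lambda_1)+\operatorname{ind}F_\infty(-\infty,\cdot).$$

For finite $c>0$, with $x$ now running over $[-c,c]$, put

$$\mathfrak m(c)=\operatorname{ind}F_c(\cdot,\lambda_2)-\operatorname{ind}F_c(\cdot,\lambda_1)+\operatorname{ind}F_c(-c,\cdot)-\operatorname{ind}F_c(c,\cdot),$$

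provided these four paths avoid $0$. This is the index of $F_c$ around the boundary of the box $[-c,c]\times J$.

**Theorem 3.** *Assume (H1), (H2) and (E1)–(E4). For all sufficiently large $c$, the number $\mathfrak m(c)$ is defined and equals a fixed even integer $\mathfrak m$, and*

$$\mathcal N\ \ge\ |S-\mathfrak m|.$$

*Proof.* Put $T_c(\lambda)=F_c(c,\lambda)$ for finite $c$. Since $Q$ is real,

$$\operatorname{Im}T_c(\lambda)=\frac{D(\lambda)}{|z(c,\lambda)|\,|\eta(c,\lambda)|}.$$

By (2) and (3), the denominator tends to $|D(\lambda)|\,|w^+|\,|v^+|$ as $c\to\infty$. We therefore have the following alternative.

> **(∗)** If $\lambda$ is an eigenvalue, then $\operatorname{Im}T_c(\lambda)=0$ for every $c$. Otherwise $\operatorname{Im}T_c(\lambda)$ is never zero and has a nonzero limit as $c\to\infty$.

*Three sides.* Let $\Gamma$ be the compact arc

$$(+\infty,\lambda_1)\to(-\infty,\lambda_1)\to(-\infty,\lambda_2)\to(+\infty,\lambda_2)$$

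in the boundary of $[-\infty,+\infty]\times J$. For $0<c\le\infty$, define a path $U_c$ on $\Gamma$ by

$$U_c(x,\lambda)=F_c(x_c,\lambda),\qquad x_c=\max\{-c,\min\{x,c\}\}.$$

For finite $c$, this traces $F_c$ along three sides of the box, from $T_c(\lambda_1)$ to $T_c(\lambda_2)$. By additivity,

$$S=\operatorname{ind}U_\infty,\qquad \mathfrak m(c)=\operatorname{ind}U_c-\operatorname{ind}T_c. \tag{5}$$

As $c\to\infty$, we have $U_c\to U_\infty$ uniformly on $\Gamma$. Indeed,

$$|U_c(x,\lambda)-U_\infty(x,\lambda)|\le|F_c(x_c,\lambda)-F_\infty(x_c,\lambda)|+|F_\infty(x_c,\lambda)-F_\infty(x,\lambda)|.$$

The first term is uniformly small by (4). The second vanishes for $|x|\le c$. It is uniformly small for $x<-c$ by (2), and for $x>c$, where $\lambda\in\{\lambda_1,\lambda_2\}$, by (E1).

Thus the family $U_c$ is jointly continuous for $0<c\le\infty$. By (E2) and (E3), $U_\infty$ has no zero on the compact set $\Gamma$. So there is a finite $C\ge c_0$ such that $U_c$ has no zero for $c\in[C,\infty]$. By (∗), each endpoint of $U_c$ is real either for every $c\in[C,\infty]$ or for none. Lemma 2(b) gives

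$$\operatorname{ind}U_c=S\qquad(c\ge C).$$

*The fourth side.* By (E4), (∗) and Lemma 2(b), $\operatorname{ind}T_c$ is constant for $c\in[C,\infty)$. By (5), $\mathfrak m(c)=S-\operatorname{ind}T_c$ is therefore a constant $\mathfrak m$. It is even because it is the index of a closed path.

By (∗), $T_c(\lambda)$ is real exactly when $\lambda$ is an eigenvalue. Lemma 2(a) now gives

$$\mathcal N\ge|\operatorname{ind}T_c|=|S-\mathfrak m|.\qquad\blacksquare$$

## 5. Theorem 3 contains Howard's theorem

It remains only to match the definitions in [4, §§1–2] with ours.

**Hypotheses and eigenvalues.** Howard's assumptions (A)–(D) concern a family that is analytic on a complex neighbourhood of $J$. On $J$, assumptions (A) and (B) give the continuity of $A$ and $A_\pm$, (D) gives (H1), and (C) gives (H2). As in [4], the eigenvectors are taken real for real $\lambda$.

By uniqueness, his solution $\eta^-$ is our $\eta$, and it spans his line $\mathfrak g(x;\lambda)$. His hyperplane $\mathfrak h(c;\lambda)$ consists of the values at $c$ of the solutions that are $o(e^{\mu_+x})$ at $+\infty$. By (3), it equals $\ker z(c,\lambda)$. So his eigenvalues are ours.

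He sets $\mathcal N_\#(J)=\infty$ when the eigenvalues are not discrete. The zero set of $D$ is compact, so this happens exactly when it is infinite. Hence $\mathcal N_\#(J)=\mathcal N$.

**The two forms.** Howard fixes an invertible real matrix $M$ and a frame $H=(h_1,\dots,h_{n-1})$ of $\mathfrak h(c;\lambda)$. He defines

$$\tilde\psi^c_1=\frac{\det(\eta,H)}{|\eta|\,|h_1\wedge\dots\wedge h_{n-1}|},\qquad \tilde\psi^c_2=\frac{\det(\eta,MH)}{|\eta|\,|h_1\wedge\dots\wedge h_{n-1}|}.$$

The functional $y\mapsto\det(y,H)$ has kernel $\ker z(c)$ and norm $|h_1\wedge\dots\wedge h_{n-1}|$. So it equals $\kappa z(c)$ for a scalar $\kappa$ with $|\kappa|\,|z(c)|=|h_1\wedge\dots\wedge h_{n-1}|$. Orient the frame so that $\kappa>0$. The opposite orientation negates both functions, which changes neither (E) nor any index.

Take $Q=(\det M)M^{-1}$. Then

$$\det(y,MH)=\det M\,\det(M^{-1}y,H)=\kappa\,z(c)Qy,$$

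and therefore

$$F_c=\tilde\psi_2^c+i\tilde\psi_1^c.$$

His functions $\tilde\psi_k^{+}$ and $\tilde\psi_k^{+,\pm}$ are defined by letting $c\to\infty$ and then $x\to\pm\infty$. They are thus the real and imaginary parts of $F_\infty$ and $F_\infty(\pm\infty,\cdot)$. So (E1)–(E4) are exactly his (E)(1)–(4).

**The indices.** The hyperplane index is the winding number of the line spanned by $\tilde\psi_2+i\tilde\psi_1$ through the real axis, with counterclockwise passages counted positively. A counterclockwise arrival counts $+1$ and a clockwise departure counts $-1$. A clockwise arrival or a counterclockwise departure counts $0$. These are exactly the changes in $\lfloor\theta\rfloor$.

If the limit at $x=+\infty$ is real, Howard stops at a large $x=L$. He adds $1$ if the line there lies just clockwise of the real axis, and $0$ otherwise. This correction is $\lfloor\theta(+\infty)\rfloor-\lfloor\theta(L)\rfloor$. At the other end, the departure rule likewise gives $\lfloor\theta(-L)\rfloor-\lfloor\theta(-\infty)\rfloor$.

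So his index is our $\operatorname{ind}$ on both finite and infinite intervals. The four-term sum defining his boundary invariant is $\mathfrak m(c)$, and his three asymptotic indices are the three terms of $S$. In his notation, Theorem 3 gives the following.

**Corollary 4** ([4, Theorem 1.1]). *Under assumptions (A)–(E) of [4], the boundary invariant $\mathfrak m$ is well defined, and*

$$\begin{aligned}\mathcal N_\#([\lambda_1,\lambda_2])\ \ge\ \Big|&\operatorname{Ind}\big(\mathfrak g(\cdot;\lambda_2),\mathfrak h^+(\lambda_2);[-\infty,+\infty]\big)-\operatorname{Ind}\big(\mathfrak g(\cdot;\lambda_1),\mathfrak h^+(\lambda_1);[-\infty,+\infty]\big)\\&+\operatorname{Ind}\big(\mathfrak g^-(\cdot),\mathfrak h^+(\cdot);[\lambda_1,\lambda_2]\big)-\mathfrak m\Big|.\end{aligned}$$
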